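\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ho}{H^1_0(\Omega)}

\begin{document}

\title[Sharp thresholds for a critical logarithmic equation]{Sharp thresholds for positive solutions and Mountain pass solutions to a critical elliptic equation with logarithmic perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
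\[
\begin{cases}
-\Delta u=\mu|u|^{2^*-2}u+\nu|u|^{q-2}u+\la u+\theta u\log u^2, & x\in\Omega,\\
u=0, & x\in\partial\Omega,
\end{cases}
\]
in a bounded smooth domain $\Omega\subset\R^N$, for all $N\ge3$, $\mu>0$, $\theta<0$, $\nu,\la\in\R$ and $2<q<2^*=\frac{2N}{N-2}$. Positive solutions exist exactly for $\la$ in a half-line $(-\infty,\la^*]$, and the ground state is unique. If $\nu>0$, or $\nu=0$ and $N\le5$, or $\nu<0$ and $q<2^*-1$, there is a second solution, of Mountain pass type, for every $\la<\la^*$. In all other cases there is a second finite threshold $\la_*<\la^*$: a Mountain pass solution exists for $\la_*<\la<\la^*$ and does not exist for $\la<\la_*$. In these cases the positive solution is even unique when $\Omega$ is star-shaped and $-\la$ is large. For $\nu\le0$ and $N\ge6$, which He and Pan left open, a Mountain pass solution exists if and only if $\la_*\le\la<\la^*$.
\end{abstract}

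\maketitle

\section{Introduction}

This paper is concerned with the positive solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\mu|u|^{2^*-2}u+\nu|u|^{q-2}u+\la u+\theta u\log u^2, & x\in\Omega,\\
u=0, & x\in\partial\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^N$ is a bounded smooth domain, and
\[
N\ge3,\qquad \mu>0,\qquad \theta<0,\qquad \nu,\la\in\R,\qquad 2<q<2^*:=\tfrac{2N}{N-2}.
\]
We regard $\la$ as the varying parameter. We write $S$ for the best Sobolev constant and $\la_1(\Omega)$ for the first Dirichlet eigenvalue of $-\Delta$.

Problem \eqref{P} describes standing waves of a logarithmic Schr\"odinger equation, and it has the same loss of compactness as the Yamabe problem. If $\nu=\theta=0$, there is no positive solution when $\la\le0$ and $\Omega$ is star-shaped, by Pohozaev's identity \cite{Po}. Br\'ezis and Nirenberg \cite{BN} found one for $N\ge4$ and $0<\la<\la_1(\Omega)$.

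The logarithmic perturbation, with $\nu=0$, was studied by Deng, He, Pan and Zhong \cite{DHPZ}. For $\theta<0$ they obtained a positive solution for $N=3,4$ under restrictions on the parameters, and nonexistence for large $\la$. Hajaiej, Liu, Song and Zou \cite{HLSZ} and Hajaiej, Liu and Zou \cite{HLZ} found a local minimum and a ground state for $N\ge4$. It was conjectured in \cite{HLSZ}, for $N=4$, that there is also a Mountain pass solution. Such a solution was found for $N=3,4,5$ by Zhang and Han \cite{ZH} and by He and Pan \cite{HP}. The result of \cite{HP} is the most general one known to us. To state it, put $\nu_+=\max\{\nu,0\}$ and
\[
A:=\frac{2S^{N/2}}{N|\theta||\Omega|}\Big(\mu+\frac{2^*\nu_+}{q}\Big)^{-\frac{N-2}2}e^{-\frac{2\nu_+}{q|\theta|}}.
\]
The parameter sets $M_1,\dots,M_4$ of \cite{HP} are then described by
\begin{equation}\label{M}
e^{\la/|\theta|}<A,\qquad\text{or}\qquad 0\le\la<\la_1(\Omega)\ \text{ and }\ \Big(1-\frac{\la}{\la_1(\Omega)}\Big)^{-N/2}<A.
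\end{equation}
We also need the condition
\begin{equation}\label{H}
\nu>0,\qquad\text{or}\qquad \nu=0\text{ and }N\le5,\qquad\text{or}\qquad \nu<0\text{ and }q<2^*-1.\tag{H}
\end{equation}
Its last alternative forces $N\le5$.

\begin{thmA}[He and Pan \cite{HP}]
If \eqref{M} holds, then \eqref{P} has a positive ground state solution which is a local minimum of the energy. If \eqref{H} holds as well, then \eqref{P} also has a positive Mountain pass solution.
\end{thmA}

Two questions are raised in \cite{HP}, and again in \cite{HLP} for a Hardy--H\'enon version of the problem. What is the optimal range of the parameters? Is there a Mountain pass solution when $\nu\le0$ and $N\ge6$? We answer both, and we also treat the remaining case $\nu<0$, $N\le5$, $q\ge2^*-1$.

We first fix some notation. We write $\int$ for $\int_\Omega dx$, $\|u\|^2=\int|\nabla u|^2$, and $|\cdot|_s$ for the norm of $L^s(\Omega)$. Set
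\[
p:=2^*-1,\qquad a:=-2\theta>0,\qquad \beta:=q-2\in(0,p-1),\qquad \Sigma:=\frac1N\mu^{-\frac{N-2}2}S^{\frac N2},
\]
and, for $t>0$,
\[
h_\la(t):=\mu t^{p-1}+\nu t^\beta+\la-a\log t,\qquad f_\la(t):=th_\la(t),\qquad h_*:=\min_{t>0}h_0(t).
\]
Let $f_\la(t)=0$ for $t\le0$ and $F_\la(t)=\int_0^tf_\la$. The positive solutions of \eqref{P} are the nonzero critical points of the $C^1$ functional
\[
I_\la(u)=\frac12\|u\|^2-\int F_\la(u),\qquad u\in\Ho,
\]
which is the functional used in \cite{HP}. A \emph{ground state} is a critical point of least energy.

\begin{theorem}\label{th1}
There is $\la^*\in[-h_*,\la_1(\Omega)-h_*)$ such that \eqref{P} has a positive solution if and only if $\la\le\la^*$. For each $\la\le\la^*$ there is a pointwise smallest positive solution $u_\la$. It is the unique ground state, and $I_\la(u_\la)<0$. For $\la<\la^*$ it is a local minimum of $I_\la$, and for $\la=\la^*$ it is the only positive solution.
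\end{theorem}

For $\la\le\la^*$ we define, as in \cite{HLSZ,HP},
\begin{gather*}
c_M(\la):=\inf_{\gamma\in\Gamma_\la}\max_{t\in[0,1]}I_\la(\gamma(t)),\\
\Gamma_\la:=\{\gamma\in C([0,1],\Ho):\gamma(0)=u_\la,\ I_\la(\gamma(1))<I_\la(u_\la)\}.
\end{gather*}
A \emph{Mountain pass solution} is a positive solution $u\ne u_\la$ with $I_\la(u)=c_M(\la)$. Our main result is the following.

\begin{theorem}\label{th2}
{\rm(1)} If \eqref{H} holds, then \eqref{P} has a Mountain pass solution for every $\la<\la^*$.

{\rm(2)} If \eqref{H} fails, then there is $\la_*\in(-\infty,\la^*)$ such that \eqref{P} has a Mountain pass solution for $\la_*<\la<\la^*$ and has none for $\la<\la_*$. It also has one for $\la=\la_*$, except possibly when
\begin{equation}\label{E}
q=2^*-1\qquad\text{and}\qquad (2^*-1)\mu\max_\Omega u_{\la_*}=-\nu.
\end{equation}

In particular, if $N\ge6$ and $\nu\le0$, a Mountain pass solution exists if and only if $\la_*\le\la<\la^*$.
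\end{theorem}

\begin{remark}
Condition \eqref{M} persists when $\la$ is slightly increased, so it implies $\la<\la^*$. Thus Theorems \ref{th1} and \ref{th2}(1) extend Theorem A to the largest possible range of $\la$. They also show that the local minimum and the ground state of \cite{HLSZ,HLZ,HP}, which have the same energy by \cite{HP}, are the same function.
\end{remark}

\begin{remark}
The proof gives a lower bound for $\la_*$ that does not depend on $\Omega$:
\begin{equation}\label{Lam}
\la_*\ge\Lambda:=
\begin{cases}
\dfrac{(N-2)|\theta|}2\log\dfrac{(N-2)|\theta|}{2ep\mu}, & \nu=0,\ N\ge6,\\[3mm]
\dfrac{2|\theta|}{2^*-q}\log\dfrac{|\nu|}{p\mu}, & \nu<0,\ q\ge2^*-1.
\end{cases}
\end{equation}
Since \eqref{M} holds for all very negative $\la$, condition \eqref{H} in Theorem A cannot be weakened on any domain. For $\nu=0$ and $N\ge6$ we have $\la_*\to0$ and $\la^*\to\la_1(\Omega)$ as $\theta\to0^-$ (Remark \ref{limit}), so the interval of \cite{BN} is recovered in the limit.
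\end{remark}

On star-shaped domains we can exclude second solutions of any energy.

\begin{theorem}\label{th3}
Assume that $\Omega$ is star-shaped and \eqref{H} fails. Then there is $\la_0\in\R$ such that $u_\la$ is the only positive solution of \eqref{P} for $\la\le\la_0$. Consequently, on a star-shaped domain, \eqref{P} has two positive solutions for every $\la<\la^*$ if and only if \eqref{H} holds.
\end{theorem}

The exception in Theorem \ref{th2} does occur.

\begin{proposition}\label{pr4}
Let $N=5$ and $q=2^*-1=\frac73$. If $\nu<0$ and $|\nu|$ is small enough, then \eqref{P} has no Mountain pass solution for $\la=\la_*$.
\end{proposition}

\begin{remark}
We do not decide every instance of \eqref{E}. Outside the setting of Theorem \ref{th3}, we also do not exclude solutions with energy above $c_M(\la)$ for $\la<\la_*$. On an annulus they exist, since $I_\la$ satisfies the Palais--Smale condition on radial functions and the proof of Lemma \ref{attain} can be carried out in that class.
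\end{remark}

We now describe the ideas of the proofs and where they come from. The scheme of a minimal solution, an extremal parameter and a Mountain pass above the minimal solution is that of Crandall and Rabinowitz \cite{CR} and Ambrosetti, Br\'ezis and Cerami \cite{ABC}. The test paths $u_\la+tU_\ep$ are those of \cite{BN,Ta,HP,ZH}. A similar change of behaviour at $N=6$ was found by Naito and Sato \cite{NS} for $-\Delta u+\kappa u=u^p+\la f(x)$ with $\kappa>0$. They proved uniqueness for small $\la$ in a radial setting by a Pohozaev type argument, and their result suggested Theorem \ref{th3}.

The nonlinearity $f_\la$ is neither convex nor concave. Our starting point is that $h_\la$ is a strictly convex function of $t^{q-2}$ for either sign of $\nu$. As a result, the set of supersolutions is convex in the variable $u^{2-q}$ (Lemma \ref{key}). This is in the spirit of the hidden convexity known for sublinear problems \cite{BO,DS}. It yields Theorem \ref{th1}.

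For Theorem \ref{th2} we study the height of the pass,
\[
m(\la):=c_M(\la)-I_\la(u_\la).
\]
We show that $m\le\Sigma$, that $m$ is nonincreasing with $m(\la^*)=0$, and that $m$ drops strictly after any $\la$ at which a Mountain pass solution exists. When \eqref{H} fails, truncation at a constant supersolution gives $m=\Sigma$ on a half-line, and $\la_*$ is the endpoint of this half-line. For Theorem \ref{th3} we subtract the Pohozaev identities of two solutions and compare the result with an $L^1$ estimate of their difference.

Section 2 contains the preliminaries and the proof of Theorem \ref{th1}. The estimates for $m$ are in Section 3. Theorem \ref{th2} is proved in Section 4, and Theorem \ref{th3} and Proposition \ref{pr4} in Section 5.

\section{Preliminary results and the proof of Theorem \ref{th1}}

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, and let $\varphi_1>0$ be the first eigenfunction of $-\Delta$ with $\max\varphi_1=1$. The letters $c,C$ denote positive constants, and $\vee,\wedge$ denote the pointwise maximum and minimum.

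Since $f_\la'$ is bounded below on $(0,\infty)$, there is $M=M(\la)>0$ such that $f_\la(t)+Mt$ is nondecreasing on $\R$. Hence the map
\[
Tz:=(-\Delta+M)^{-1}(f_\la(z)+Mz)
\]
of $\Ho$ into itself preserves order. The function $\la t-at\log t$ is concave, while $\mu t^p+\nu t^{q-1}$ is $C^1$ on $[0,\infty)$ and $O(t^p)$ at infinity. So for all $K,\eta>0$ there is $C$, independent of $\la$, such that
\begin{equation}\label{up}
f_\la(s+w)-f_\la(s)\le(f_\la'(s)+\eta)w+Cw^p\qquad(0<s\le K,\ w\ge0).
\end{equation}

We use standard elliptic theory (see \cite{GT} and \cite[Appendix B]{St}). A nonzero critical point $u$ of $I_\la$ is nonnegative. It belongs to $C^2(\overline\Omega)$ by the Br\'ezis--Kato theorem and Schauder estimates, and $cd\le u\le Cd$ by Hopf's lemma for $-\Delta+M$. Thus $f_\la'(u)$ is bounded below and is at most $C(1+|\log d|)$, so it lies in $L^s(\Omega)$ for all $s<\infty$. The operator
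\[
L_u:=-\Delta-f_\la'(u)
\]
therefore has a first Dirichlet eigenvalue $\sigma(u)$, with an eigenfunction $\phi_u\in C^2(\Omega)\cap C^1(\overline\Omega)$ satisfying $cd\le\phi_u\le Cd$. If $\sigma(u)>0$, then $L_u-\frac12\sigma(u)$ is coercive on $\Ho$.

By a \emph{supersolution} for $\la$ we mean a function $v\in C^2(\Omega)$, Lipschitz on $\overline\Omega$, with $v\ge cd$ and $-\Delta v\ge f_\la(v)$ in $\Omega$. Examples are the positive solutions for any $\la'\ge\la$ and the constants $\tau>0$ with $f_\la(\tau)\le0$. By density, such pointwise differential inequalities may be tested against nonnegative functions in $\Ho$.

The first lemma is essentially contained in \cite{HP}.

\begin{lemma}\label{PS}
For all $u\in\Ho$,
\begin{equation}\label{coer}
I_\la(u)-\frac1q\langle I_\la'(u),u\rangle\ge\Big(\frac12-\frac1q\Big)\|u\|^2-C,
\end{equation}
where $C$ is independent of $\nu$, and of $\la$ in sets bounded above. If $I_\la(u_n)\to l$ and $I_\la'(u_n)\to0$, then a subsequence converges weakly to a critical point $u$, and either it converges strongly or $l\ge I_\la(u)+\Sigma$.
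\end{lemma}

\begin{proof}
For $t>0$ we have $\frac1qtf_\la(t)-F_\la(t)\ge(\frac12-\frac1q)t^2(a\log t-\la)-\frac a4t^2\ge-C$, which gives \eqref{coer}. So $\{u_n\}$ is bounded, and a subsequence converges weakly and a.e.\ to a critical point $u$. Put $z_n=u_n-u$. The subcritical terms converge, so the Br\'ezis--Lieb lemma \cite[Lemma 1.32]{Wi} gives
\[
\|z_n\|^2=\mu\int(z_n)_+^{2^*}+o(1),\qquad l=I_\la(u)+\frac1N\|z_n\|^2+o(1).
\]
By the Sobolev inequality, $\lim\|z_n\|^2$ is either $0$ or at least $N\Sigma$.
\end{proof}

\begin{lemma}\label{key}
Let $u$ be a positive solution of \eqref{P}. For $s>0$ and for positive $y\in C^2(\Omega)$ set
\begin{gather*}
D(x,s):=h_\la(us^{1/\beta})-h_\la(u)-\frac{uh_\la'(u)}\beta(s-1),\\
Q[y]:=u\Big(\beta yD(x,1/y)+\frac{1+\beta}\beta\frac{|\nabla y|^2}y\Big).
\end{gather*}
Then $v:=uy^{-1/\beta}$ satisfies
\begin{equation}\label{id}
\beta y^{1+1/\beta}\big(-\Delta v-f_\la(v)\big)=L_u\big(u(1-y)\big)-Q[y]\qquad\text{in }\Omega.
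\end{equation}
Moreover $Q[y]\ge0$, and $Q[1-t+ty]\le tQ[y]$ for $0<t<1$. Both inequalities are strict where $y\ne1$.
\end{lemma}

\begin{proof}
Write $h=h_\la$ and $W=uy=u^{1+\beta}v^{-\beta}$. From $\Delta W/W=\Delta\log W+|\nabla\log W|^2$ we get
\[
\frac{\Delta W}W=(1+\beta)\frac{\Delta u}u-\beta\frac{\Delta v}v+\frac{1+\beta}\beta\frac{|\nabla y|^2}{y^2}.
\]
Since $-\Delta u=uh(u)$ and $f_\la'(u)=h(u)+uh'(u)$, we have $L_uu=-u^2h'(u)$, and so
\[
L_u(u-W)=W\Big[\beta\Big(-\frac{\Delta v}v-h(u)\Big)-uh'(u)\Big(\frac1y-1\Big)+\frac{1+\beta}\beta\frac{|\nabla y|^2}{y^2}\Big].
\]
Adding and subtracting $\beta h(v)$ in the bracket, and using $W/v=y^{1+1/\beta}$, we obtain \eqref{id}.

Because $p-1>\beta$ and $a>0$, the function
\[
s\mapsto h(us^{1/\beta})=\mu u^{p-1}s^{\frac{p-1}\beta}+\nu u^\beta s+\la-a\log u-\frac a\beta\log s
\]
has positive second derivative, and $D(x,\cdot)$ is its difference from its tangent line at $s=1$. So $D>0$ for $s\ne1$. Also $y\mapsto yD(x,1/y)$ is strictly convex, since its second derivative is $y^{-3}D_{ss}(x,1/y)$. Finally, $(y,\xi)\mapsto|\xi|^2/y$ is convex and $Q[1]=0$. The inequalities follow.
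\end{proof}

\begin{corollary}\label{cor}
Let $u$ be a positive solution and $v\ne u$ a supersolution for the same $\la$.

{\rm(i)} If $v\ge u$, then $\sigma(u)>0$. If $v\le u$, then $\sigma(u)<0$.

{\rm(ii)} If $v\ge u$ and $v=0$ on $\partial\Omega$, there is a path in $\Ho$ from $u$ to $v$ along which $I_\la$ is strictly increasing.
\end{corollary}

\begin{proof}
Put $y=(u/v)^\beta$ and $\psi=u(1-y)$. The function $y$ is bounded, and so is $\nabla(uy)=(1+\beta)y\nabla u-\beta y^{1+1/\beta}\nabla v$. Hence $\psi\in\Ho$. By \eqref{id}, $L_u\psi\ge Q[y]$, and $Q[y]$ is continuous, nonnegative and not identically zero. Testing against $\phi_u$ gives $\sigma(u)\int\psi\phi_u>0$. Since $\psi$ has the sign of $v-u$, this proves (i).

In (ii) we have $c\le y\le1$, and $u|\nabla y|$ is bounded. So $v_t:=u(1-t+ty)^{-1/\beta}$, $0\le t\le1$, is a $C^1$ path in $\Ho$ from $u$ to $v$, with $\partial_tv_t\ge0$. By \eqref{id}, $-\Delta v_t-f_\la(v_t)$ has the sign of
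\[
tL_u\psi-Q[1-t+ty]\ge tQ[y]-Q[1-t+ty]\ge0.
\]
For $0<t<1$, both this quantity and $\partial_tv_t$ are positive on the nonempty open set $\{y<1\}$. Hence $\frac d{dt}I_\la(v_t)=\langle I_\la'(v_t),\partial_tv_t\rangle>0$.
\end{proof}

\begin{lemma}\label{min}
Assume that there is a supersolution for $\la$. Then \eqref{P} has a positive solution $u_\la$ that lies below every supersolution. It has the following properties.

{\rm(i)} If $h_\la\ge\la_1(\Omega)+1$ on $(0,\ep]$, then $u_\la\ge\ep\varphi_1$.

{\rm(ii)} Every positive solution $u\ne u_\la$ satisfies $\sigma(u)<0$ and $I_\la(u)>I_\la(u_\la)$, and lies below no supersolution other than itself.

{\rm(iii)} For every supersolution $v$, we have $I_\la(u_\la)=\min\{I_\la(z):z\in\Ho,\ z\le v\}<0$.
\end{lemma}

\begin{proof}
Take $\ep$ as in (i), which is possible since $h_\la(0^+)=+\infty$. Let $v$ be a supersolution, and let $t$ be the largest number in $(0,\ep]$ with $t\varphi_1\le v$. Then
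\[
(-\Delta+M)v\ge f_\la(t\varphi_1)+Mt\varphi_1\ge(\la_1(\Omega)+M+1)t\varphi_1 .
\]
By the maximum principle $v\ge t'\varphi_1$ for some $t'>t$. This forces $t=\ep$. In the same way $T(\ep\varphi_1)\ge\ep\varphi_1$. So the iterates $T^n(\ep\varphi_1)$ increase and stay below every supersolution. Their limit is the required solution $u_\la$, and (i) holds.

Part (ii) follows from Corollary \ref{cor}, since $u\ge u_\la$.

For (iii), note that $I_\la(z_+)\le I_\la(z)$, so it suffices to minimize over $0\le z\le v$. The minimum of $I_\la$ between a bounded subsolution and a bounded supersolution is attained at a solution (see the proof of \cite[Theorem I.2.4]{St}). Here the minimum is negative, because $I_\la(t\varphi_1)<0$ for small $t>0$. So the minimizer is a positive solution, and by (ii) it is $u_\la$.
\end{proof}

Let $v\in\Ho$ be a supersolution for $\la$. The identity $I_\la(z\vee v)+I_\la(z\wedge v)=I_\la(z)+I_\la(v)$ and Lemma \ref{min}(iii) give
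\begin{equation}\label{lat}
I_\la(z\vee v)-I_\la(v)\le I_\la(z)-I_\la(u_\la)\qquad\text{for all }z\in\Ho.
\end{equation}

\begin{proof}[\textbf{The proof of Theorem \ref{th1}}]
Let $\la^*$ be the supremum of those $\la$ for which a positive solution exists. For $\la\le-h_*$ there is a constant supersolution, so $\la^*\ge-h_*$. If $u$ is a positive solution, then $\int(h_\la(u)-\la_1(\Omega))u\varphi_1=0$, whence $\la+h_*<\la_1(\Omega)$. By Lemma \ref{min}, $u_\la$ exists for all $\la<\la^*$ and increases with $\la$. Since $I_\la(u_\la)<0$, \eqref{coer} shows that $u_\la$ stays bounded in $\Ho$ as $\la\uparrow\la^*$. Its weak limit is a positive solution for $\la^*$. So $u_{\la^*}$ exists as well, and $\la^*<\la_1(\Omega)-h_*$. By Lemma \ref{min}, $u_\la$ is the unique ground state for each $\la\le\la^*$.

Let $\la<\la^*$. Corollary \ref{cor}(i) with $v=u_{\la^*}$ gives $\sigma(u_\la)>0$. Integrating \eqref{up} with $\eta=\frac12\sigma(u_\la)$, we find that $I_\la(u_\la+w)-I_\la(u_\la)\ge c\|w\|^2-C\|w\|^{2^*}$ for $w\ge0$. By \eqref{lat} with $v=u_\la$, there are therefore $c,\rho>0$ such that
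\begin{equation}\label{loc}
I_\la(z)-I_\la(u_\la)\ge c\|(z-u_\la)_+\|^2\qquad\text{whenever }\|(z-u_\la)_+\|\le\rho.
\end{equation}
In particular $u_\la$ is a local minimum.

Finally let $u=u_{\la^*}$, and suppose that $\sigma(u)>0$. By \eqref{up}, for small $\ep>0$ the function $v=u+\ep\phi_u$ satisfies
\[
-\Delta v-f_{\la^*}(v)\ge\ep\phi_u\big(\tfrac12\sigma(u)-C(\ep\phi_u)^{p-1}\big)\ge\delta v
\]
with some $\delta>0$. So $v$ is a supersolution for $\la^*+\delta$, which is impossible by Lemma \ref{min}. Hence
\begin{equation}\label{deg}
\sigma(u_{\la^*})\le0,
\end{equation}
and by Corollary \ref{cor}(i) there is no other positive solution for $\la^*$.
\end{proof}

\section{Optimal paths and energy estimates}

Recall that $m(\la)=c_M(\la)-I_\la(u_\la)$ for $\la\le\la^*$. By \eqref{loc}, $m(\la)>0$ for $\la<\la^*$.

\begin{lemma}\label{path}
Let $u$ be a positive solution with $\sigma(u)\le0$. Then some $\gamma\in\Gamma_\la$ satisfies $\max_tI_\la(\gamma(t))=I_\la(u)$. In particular $m(\la^*)=0$, and $I_\la(u)\ge c_M(\la)$ for every positive solution $u\ne u_\la$.
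\end{lemma}

\begin{proof}
By Corollary \ref{cor}(ii), we can join $u_\la$ to $u$ within $\{I_\la\le I_\la(u)\}$. It remains to continue from $u$, within the same set, to points of arbitrarily negative energy.

For $0\le t\le\ep$, with $\ep$ small, put $v_t=u(1-t\phi_u/u)^{-1/\beta}$. This is a $C^1$ path in $\Ho$ with $\partial_tv_t>0$ in $\Omega$. Since $L_u(t\phi_u)\le0$, \eqref{id} gives $-\Delta v_t\le f_\la(v_t)$. Hence $I_\la(v_t)$ is nonincreasing.

Next let $z_0=v_\ep$ and $z_{n+1}=Tz_n$. As $z_0$ is a subsolution, $u<z_0\le z_1\le\cdots$. Put $\|z\|_M^2=\|z\|^2+M|z|_2^2$. Then $I_\la(z)=\frac12\|z\|_M^2-\Phi(z)$, where $\Phi$ is convex and its gradient for this norm is $T$. Therefore
\[
I_\la\big(z_n+t(z_{n+1}-z_n)\big)\le I_\la(z_n)-\Big(t-\frac{t^2}2\Big)\|z_{n+1}-z_n\|_M^2,\qquad0\le t\le1.
\]
So the polygonal line through $z_0,z_1,\dots$ stays in $\{I_\la\le I_\la(u)\}$. Suppose that $I_\la(z_n)$ is bounded below. Then $\|z_n-Tz_n\|_M\to0$, so $\{z_n\}$ is a Palais--Smale sequence. By Lemma \ref{PS} there is a solution $z\ge z_0>u$. Corollary \ref{cor}(i) now gives $\sigma(u)>0$, a contradiction. Hence $I_\la(z_n)\to-\infty$.

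The last assertions follow from \eqref{deg} and Lemma \ref{min}(ii).
\end{proof}

\begin{lemma}\label{mono}
The function $m$ is nonincreasing and left-continuous on $(-\infty,\la^*]$. If there is a Mountain pass solution for $\la$, then $m(\la')<m(\la)$ for all $\la'\in(\la,\la^*)$.
\end{lemma}

\begin{proof}
Let $\la<\la'\le\la^*$ and $\gamma\in\Gamma_\la$, and put $\tilde\gamma(t)=\gamma(t)\vee u_{\la'}$. By \eqref{lat} with $v=u_{\la'}$,
\begin{equation}\label{comp}
I_{\la'}(\tilde\gamma(t))-I_{\la'}(u_{\la'})\le I_\la(\gamma(t))-I_\la(u_\la)-\frac{\la'-\la}2\int\big(\tilde\gamma(t)^2-u_{\la'}^2\big).
\end{equation}
The last integral is nonnegative. So $\tilde\gamma\in\Gamma_{\la'}$ and $m(\la')\le m(\la)$.

Suppose that there is a Mountain pass solution for $\la$ and that $\la'<\la^*$. By Lemma \ref{path} we may choose $\gamma$ with $\max I_\la\circ\gamma=c_M(\la)$. Let $t$ be a maximum point of $I_{\la'}\circ\tilde\gamma$. Since $m(\la')>0$, we have $\tilde\gamma(t)\ne u_{\la'}$. So the integral in \eqref{comp} is positive, and $m(\la')<m(\la)$.

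For the left continuity, fix $\la'\le\la^*$ and $\gamma\in\Gamma_{\la'}$, and let $\la<\la'$. By Lemma \ref{min}(iii),
\[
I_\la(u_\la)\ge I_{\la'}(u_\la)\ge I_{\la'}(u_{\la'}).
\]
Also $I_\la\le I_{\la'}+C_\gamma(\la'-\la)$ on $\gamma$. Follow first the path from $u_\la$ to $u_{\la'}$ given by Corollary \ref{cor}(ii), and then $\gamma$. For $\la$ close to $\la'$ the resulting path belongs to $\Gamma_\la$, and so
\[
m(\la)\le\max_tI_{\la'}(\gamma(t))-I_{\la'}(u_{\la'})+C_\gamma(\la'-\la).
\]
Letting $\la\uparrow\la'$ and then minimizing over $\gamma$, we get $\lim_{\la\uparrow\la'}m(\la)\le m(\la')$.
\end{proof}

To compare $m$ with $\Sigma$, define for $w\ge0$
\[
g_\la(x,w):=f_\la(u_\la(x)+w)-f_\la(u_\la(x))-\mu w^p,\qquad G_\la(x,w):=\int_0^wg_\la(x,s)\,ds.
\]
For $0\le w\in\Ho$ we then have
\begin{equation}\label{J}
I_\la(u_\la+w)-I_\la(u_\la)=\frac12\|w\|^2-\frac\mu{2^*}\int w^{2^*}-\int G_\la(x,w).
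\end{equation}
As $w\to+\infty$,
\begin{equation}\label{asy}
g_\la(x,w)=\big(p\mu u_\la(x)+o(1)\big)w^{p-1}+\nu(1+o(1))w^{q-1}-(a+o(1))w\log w,
\end{equation}
uniformly for $x\in\Omega$ and for $\la$ in bounded subsets of $(-\infty,\la^*]$.

\begin{lemma}\label{upper}
For every $\la\le\la^*$ we have $m(\la)\le\Sigma$. The inequality is strict if \eqref{H} holds. It is also strict if $\nu<0$, $q=p$ and $p\mu\max u_\la>|\nu|$.
\end{lemma}

\begin{proof}
Let $B\Subset\Omega$ be a small ball centred at a maximum point $x_0$ of $u_\la$. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $x_0$, and set
\[
U_\ep(x)=\chi(x)[N(N-2)]^{\frac{N-2}4}\Big(\frac\ep{\ep^2+|x-x_0|^2}\Big)^{\frac{N-2}2}.
\]
By \cite{BN}, as $\ep\to0$,
\[
\|U_\ep\|^2=S^{\frac N2}+O(\ep^{N-2}),\quad\int U_\ep^{2^*}=S^{\frac N2}+O(\ep^N),\quad\int U_\ep^2=O(\ep^{N-2}+\ep^2|\log\ep|).
\]
The function $j(t)=S^{N/2}(\frac12t^2-\frac\mu{2^*}t^{2^*})$ has maximum $\Sigma$ on $[0,\infty)$, attained only at $t=\mu^{-(N-2)/4}$. Fix $t_1>0$ with $j(t_1)<0$. We have $|G_\la(x,w)|\le C(w+w^{\max\{p,q\}})$, and $U_\ep\to0$ in $L^s(\Omega)$ for $s<2^*$. So by \eqref{J}, $I_\la(u_\la+tU_\ep)-I_\la(u_\la)\to j(t)$ uniformly on $[0,t_1]$. Hence these paths are admissible for small $\ep$, and $m(\la)\le\Sigma$.

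In the cases where strict inequality is claimed, put $k=\max\{p,q\}$ if $\nu>0$ and $k=p$ otherwise. Then $k>2$. By \eqref{asy}, if $B$ is small, then $g_\la(x,w)\ge cw^{k-1}$ for $x\in B$ and large $w$. For $x\in B$ and bounded $w$ we have $|g_\la(x,w)|\le Cw$, since $\inf_Bu_\la>0$. So $G_\la(x,w)\ge cw^k-Cw^2$ on $B\times[0,\infty)$.

Integration over $\{|x-x_0|<\ep\}$ gives $\int U_\ep^k\ge c\ep^\delta$, where $\delta=N-\frac{(N-2)k}2$. Since $k>2$ and $k\ge p$, we have $\delta<2$ and $\delta\le\frac{N-2}2$. Therefore
\[
I_\la(u_\la+tU_\ep)-I_\la(u_\la)\le j(t)-ct^k\ep^\delta+o(\ep^\delta)
\]
uniformly on $[0,t_1]$. For small $\ep$ the maximum of the right-hand side is less than $\Sigma$.
\end{proof}

\begin{lemma}\label{lower}
Assume that \eqref{H} fails, and let $\Lambda$ be as in \eqref{Lam}. Then $\Lambda\le\la^*$, and $m(\la)=\Sigma$ for all $\la\le\Lambda$.
\end{lemma}

\begin{proof}
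Let $\la\le\Lambda$. We claim that there is $\tau>0$ such that
\begin{equation}\label{tau}
f_\la(t)\le\mu(t-\tau)^p\qquad\text{for all }t\ge\tau.
\end{equation}
For $t\ge\tau$ we have $t^p-(t-\tau)^p\le p\tau t^{p-1}$, and so
\[
f_\la(t)-\mu(t-\tau)^p\le t\big[p\mu\tau t^{p-2}-|\nu|t^{q-2}+\la-a\log\tau\big].
\]
If $\nu=0$ and $N\ge6$, then $p\le2$. Choose $\tau$ with $p\mu\tau^{p-1}=b$, where $b:=\frac a{p-1}=\frac{(N-2)|\theta|}2$. The bracket is then at most $b+\la-b\log\frac b{p\mu}=\la-\Lambda$. If $\nu<0$ and $q\ge p$, choose $\tau$ with $p\mu\tau^{2^*-q}=|\nu|$. Then $p\mu\tau=|\nu|\tau^{q-p}\le|\nu|t^{q-p}$, so the bracket is at most $\la-a\log\tau=\la-\Lambda$. This proves \eqref{tau}.

In particular the constant $\tau$ is a supersolution, so $\la\le\la^*$ and $u_\la\le\tau$. Given $z\in\Ho$, put $w=(z-\tau)_+$. By Lemma \ref{min}(iii), \eqref{tau} and the Sobolev inequality,
\[
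I_\la(z)=I_\la(z\wedge\tau)+\frac12\|w\|^2-\int\big(F_\la(\tau+w)-F_\la(\tau)\big)\ge I_\la(u_\la)+j\big(S^{-N/4}\|w\|\big),
\]
with $j$ as in the previous proof. Along any path in $\Gamma_\la$, the argument of $j$ starts at $0$ and ends at a point where $j<0$. So it passes through the maximum point of $j$, and $m(\la)\ge\Sigma$. Lemma \ref{upper} gives the reverse inequality.
\end{proof}

\section{The proof of Theorem \ref{th2}}

\begin{lemma}\label{attain}
If $\la<\la^*$ and $m(\la)<\Sigma$, then \eqref{P} has a Mountain pass solution.
\end{lemma}

\begin{proof}
Consider the $C^1$ functional
\[
J(w):=\frac12\|w\|^2-\frac\mu{2^*}\int w_+^{2^*}-\int G_\la(x,w_+)=\frac12\|w-w_+\|^2+I_\la(u_\la+w_+)-I_\la(u_\la).
\]
Its minimax level over the paths from $0$ to $\{J<0\}$ equals $m(\la)$. Indeed, the maps $w\mapsto u_\la+w_+$ and $z\mapsto(z-u_\la)_+$ send each class of paths into the other, and neither increases the height (for the second, use \eqref{lat}).

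Since $m(\la)>0$, the Mountain pass theorem \cite{Wi} gives a sequence with $J(w_n)\to m(\la)$ and $J'(w_n)\to0$. Testing with $w_n-(w_n)_+$ shows that this difference tends to $0$ in $\Ho$. So $u_n=u_\la+(w_n)_+$ is a Palais--Smale sequence for $I_\la$ at the level $c_M(\la)$. Its weak limit $u\ge u_\la$ is a positive solution, and
\[
c_M(\la)<I_\la(u_\la)+\Sigma\le I_\la(u)+\Sigma.
\]
By Lemma \ref{PS} the convergence is strong, so $I_\la(u)=c_M(\la)>I_\la(u_\la)$.
\end{proof}

The next lemma is needed only at the endpoint $\la_*$.

\begin{lemma}\label{alt}
Let $u=u_\la+w$ be a positive solution with $w\ne0$ and $I_\la(u)\le I_\la(u_\la)+\Sigma$. Then
\[
\int wg_\la(x,w)\ge0\qquad\text{or}\qquad\int\big(2^*G_\la(x,w)-wg_\la(x,w)\big)\ge0.
\]
\end{lemma}

\begin{proof}
We have $w\ge0$ and $\|w\|^2=\mu\int w^{2^*}+\int wg_\la$. If $\int wg_\la<0$, the Sobolev inequality gives $\|w\|^2\ge N\Sigma$. On the other hand, by \eqref{J},
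\[
\Sigma\ge\frac1N\|w\|^2-\frac1{2^*}\int(2^*G_\la-wg_\la).
\]
So the second alternative holds.
\end{proof}

\begin{proof}[\textbf{The proof of Theorem \ref{th2}}]
Part (1) follows from Lemmas \ref{upper} and \ref{attain}. From now on assume that \eqref{H} fails.

\textbf{Step 1: $\la\ne\la_*$.} Define
\[
\la_*:=\sup\{\la\le\la^*:m(\la)=\Sigma\}.
\]
Lemma \ref{lower} gives $\la_*\ge\Lambda$. By Lemmas \ref{mono} and \ref{upper}, $m=\Sigma$ on $(-\infty,\la_*]$ and $m<\Sigma$ to the right of $\la_*$. Since $m(\la^*)=0$, we have $\la_*<\la^*$. For $\la_*<\la<\la^*$, Lemma \ref{attain} gives a Mountain pass solution. If there were one for some $\la<\la_*$, Lemma \ref{mono} would give $m(\la_*)<m(\la)=\Sigma$, which is false.

\textbf{Step 2: $\la=\la_*$.} Assume that \eqref{E} does not hold. Since $m(\la_*)=\Sigma$, Lemma \ref{upper} then shows that
\begin{equation}\label{strict}
p\mu\max u_{\la_*}<|\nu|\qquad\text{if }q=p.
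\end{equation}
Take $\la_n\downarrow\la_*$ and Mountain pass solutions $u_n=u_{\la_n}+w_n$ for $\la_n$. By \eqref{coer} they are bounded in $\Ho$. By elliptic estimates, the decreasing sequence $u_{\la_n}$ converges in $C^1(\overline\Omega)$ to a positive solution for $\la_*$. This solution lies below $u_{\la^*}$, so it is $u_{\la_*}$ by Lemma \ref{min}(ii). Put $r=\frac N{N-1}$, so that $1<r<\min\{2,p\}$. We claim that, for large $n$,
\begin{equation}\label{two}
\int w_n^p\le C\int w_n^r\qquad\text{and}\qquad|w_n|_r\le C\int w_n^p.
\end{equation}

For the first inequality, define $k$, $\Theta$ and $\ell_n$ by
\[
(k,\Theta(w),\ell_n(x))=
\begin{cases}
(2,\ w^2\log w,\ a), & \nu=0,\ N\ge6,\\
(q,\ w^q,\ |\nu|), & \nu<0,\ q>p,\\
(q,\ w^q,\ |\nu|-p\mu u_{\la_n}(x)), & \nu<0,\ q=p.
\end{cases}
\]
In each case $k<2^*$ and $\Theta(w)\ge w^p$ for large $w$. By \eqref{strict}, $\ell_n\ge c>0$ for large $n$. By \eqref{asy},
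\[
wg_{\la_n}=-(\ell_n+o(1))\Theta(w),\qquad G_{\la_n}=-\Big(\frac{\ell_n}k+o(1)\Big)\Theta(w)\qquad\text{as }w\to\infty,
\]
uniformly in $x$ and $n$. For bounded $w$ we have $|g_{\la_n}|\le Cw^{r-1}$, because the functions $f_{\la_n}$ are uniformly H\"older continuous of order $r-1$ on bounded sets. Hence
\[
\max\{wg_{\la_n},\ 2^*G_{\la_n}-wg_{\la_n}\}\le-cw^p+Cw^r\qquad(x\in\Omega,\ w\ge0).
\]
Lemma \ref{alt} now gives the first inequality in \eqref{two}.

For the second, put $\sigma=\sigma(u_{\la_*})>0$ and $L=L_{u_{\la_*}}-\frac\sigma2$. Since $u_{\la_n}\to u_{\la_*}$ uniformly and $-a\log u_{\la_n}\le-a\log u_{\la_*}$, we have $f_{\la_n}'(u_{\la_n})\le f_{\la_*}'(u_{\la_*})+\frac\sigma4$ for large $n$. So \eqref{up} with $\eta=\frac\sigma4$ gives $Lw_n\le Cw_n^p$. The operator $L$ is coercive, and its potential lies in $L^s(\Omega)$ for all $s<\infty$. Hence the solution $\xi_n\in\Ho$ of $L\xi_n=w_n^{r-1}$ satisfies
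\[
0\le\xi_n\le C|w_n^{r-1}|_N=C|w_n|_r^{r-1}.
\]
Testing $Lw_n\le Cw_n^p$ against $\xi_n$ gives $|w_n|_r^r\le C|w_n|_r^{r-1}\int w_n^p$. This proves \eqref{two}.

By \eqref{two}, $0<|w_n|_r\le C|w_n|_r^r$, so $|w_n|_r\ge c$. A subsequence of $\{u_n\}$ is a Palais--Smale sequence for $I_{\la_*}$. Since $\Ho$ embeds compactly in $L^r(\Omega)$, its weak limit is a positive solution $u\ne u_{\la_*}$. By Lemmas \ref{path} and \ref{PS},
\[
c_M(\la_*)\le I_{\la_*}(u)\le\lim_{n\to\infty}I_{\la_n}(u_n)\le I_{\la_*}(u_{\la_*})+\Sigma=c_M(\la_*).
\]
So $u$ is a Mountain pass solution.

Finally, if $N\ge6$ then $q>2\ge2^*-1$, so \eqref{E} cannot hold. Together with Theorem \ref{th1}, this gives the last assertion.
\end{proof}

\begin{remark}\label{limit}
Let $\nu=0$, $N\ge6$ and $\theta\to0^-$. Then $h_*\to0$ and $\Lambda\to0$. Each fixed $\la\in(0,\la_1(\Omega))$ eventually satisfies \eqref{M}, so $\la^*\to\la_1(\Omega)$ by Theorems A and \ref{th1}. For such $\la$, the inequality $0>I_\la(u_\la)=\frac\mu N\int u_\la^{2^*}-\frac a4\int u_\la^2$ and the equation show that $\|u_\la\|\to0$. By \cite{BN}, there is $w\ge0$ such that the functional with $\theta=0$ has maximum less than $\Sigma$ on the ray through $w$. The path $u_\la+tw$ then gives $m(\la)<\Sigma$ for small $|\theta|$. Hence $\la_*\to0$.
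\end{remark}

\section{The proofs of Theorem \ref{th3} and Proposition \ref{pr4}}

In this section $\kappa:=e^{\la/a}$ and $V:=u_\la/\kappa$. Note that $\la t-at\log t=-at\log(t/\kappa)$, and that $\kappa\to0$ as $\la\to-\infty$.

\begin{lemma}\label{L1}
Let $\nu$ range over a bounded subset of $(-\infty,0]$. There are constants $\kappa_0,c,C>0$, independent of $\nu$ and $\la$, with the following property. If $\kappa\le\kappa_0$, then $u_\la$ exists, $cd\le V\le2$, and every positive solution $u=u_\la+w$ satisfies
\[
-\Delta w\le C(1+|\log d|)w+Cw^p\qquad\text{and}\qquad\int w\le C\int w^p.
\]
\end{lemma}

\begin{proof}
As $\kappa\to0$, we have $h_\la(\kappa s)=-a\log s+o(1)$ uniformly for $0<s\le2$. So $2\kappa$ is a supersolution for small $\kappa$, and Lemma \ref{min} gives $c\varphi_1\le V\le2$.

Let $\mathcal L=-\Delta+a+a\log V$. Since $w\ge0$, $\nu\le0$ and $-at\log(t/\kappa)$ is concave,
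\begin{equation}\label{Lw}
\mathcal Lw\le\mu\big((u_\la+w)^p-u_\la^p\big)\le C\kappa^{p-1}w+Cw^p.
\end{equation}
This gives the first inequality. Next let $\zeta\in\Ho$ solve $-\Delta\zeta=1$, so that $0\le\zeta\le Cd$. Then
\[
\mathcal L\zeta\ge1-Cd(1+|\log d|)\ge\tfrac12-C'd,\qquad\mathcal LV=(a+o(1))V\ge cd.
\]
So for a large fixed $K$, the function $\xi=\zeta+KV$ satisfies $\mathcal L\xi\ge\frac12$ and $0\le\xi\le C$. Testing \eqref{Lw} against $\xi$ gives $\frac12\int w\le C\kappa^{p-1}\int w+C\int w^p$. The second inequality follows for small $\kappa$.
\end{proof}

\begin{proof}[\textbf{The proof of Theorem \ref{th3}}]
We may assume that $x\cdot n\ge0$ on $\partial\Omega$, where $n$ is the outer normal. Let $\kappa\le\kappa_0$, and let $u=u_\la+w$ be a positive solution. Pohozaev's identity \cite{Po} reads
\[
\int P(u)=\frac12\int_{\partial\Omega}(x\cdot n)|\partial_nu|^2,\qquad P(t):=NF_\la(t)-\frac{N-2}2tf_\la(t),
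\]
and the same identity holds for $u_\la$. Since $u\ge u_\la\ge0$, we have $|\partial_nu|\ge|\partial_nu_\la|$ on $\partial\Omega$. Hence
\begin{equation}\label{poh}
\int\big(P(u)-P(u_\la)\big)\ge0.
\end{equation}
The critical term drops out of $P$, and
\[
P(t)=\kappa^2P_0(t/\kappa)-c_q|\nu|t^q,\qquad P_0(s)=\frac{Na}4s^2-as^2\log s,\qquad c_q=\frac Nq-\frac{N-2}2>0.
\]
Since $P_0'(s)\le C-2s$ for all $s>0$, we obtain
\[
P(u)-P(u_\la)\le C\kappa w-w^2-c_q|\nu|w^q.
\]
Put $k=2$ if $\nu=0$ and $k=q$ if $\nu<0$. Then \eqref{poh} gives $\int w^k\le C\kappa\int w$, with $C$ independent of $\la$ and $u$. As \eqref{H} fails, we have $k\ge p$. By Lemma \ref{L1} and H\"older's inequality,
\[
\int w\le C\int w^p\le C\Big(\int w^k\Big)^{\frac{p-1}{k-1}}\Big(\int w\Big)^{\frac{k-p}{k-1}}\le C\kappa^{\frac{p-1}{k-1}}\int w.
\]
For small $\kappa$ this forces $w=0$. The last assertion of the theorem now follows from Theorem \ref{th2}(1).
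\end{proof}

\begin{proof}[\textbf{The proof of Proposition \ref{pr4}}]
Here $p=q=\frac73$ and $2^*=\frac{10}3$. Let $-1\le\nu<0$ and $\la=\la_*(\nu)$. The constants below do not depend on $\nu$. Since $m(\la)=\Sigma$, Lemma \ref{upper} gives
\[
\ell(x):=|\nu|-p\mu u_\la(x)\ge0.
\]
The lower bound in Lemma \ref{min}(i) is uniform when $\la$ is bounded below. Hence $\la_*(\nu)\to-\infty$ and $\kappa\to0$ as $\nu\to0^-$, and Lemma \ref{L1} applies for small $|\nu|$.

Suppose that $u=u_\la+w$ is a Mountain pass solution. Then $I_\la(u)\le\Sigma$, so $|w|_{2^*}\le C$ by \eqref{coer}. Since $2<p<3$, for all $t\ge0$ we have
\[
|(1+t)^p-1-t^p-pt^{p-1}|+|(1+t)^{p-1}-1-t^{p-1}|\le Ct.
\]
Therefore, with $s=w/\kappa$,
\[
g_\la(x,w)=-\ell(x)w^{p-1}+O(w)-a\kappa\big[(V+s)\log(V+s)-V\log V\big].
\]
The first term makes a nonpositive contribution to both $wg_\la$ and $2^*G_\la-wg_\la$. Uniformly for $0<V\le2$, the bracket is $O(s^{1/3})$ for bounded $s$ and equals $(1+o(1))s\log s$ as $s\to\infty$. Hence
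\[
\max\{wg_\la,\ 2^*G_\la-wg_\la\}\le\kappa^2(-s^2+Cs^{4/3}),
\]
and Lemma \ref{alt} gives
\begin{equation}\label{fin}
\int w^2\le C\kappa^{2/3}\int w^{4/3}.
\end{equation}

In dimension $5$ the Green operator maps $L^1(\Omega)$ into $L^{4/3}(\Omega)$. Since $\log d\in L^4(\Omega)$, we have $\int(1+|\log d|)w\le\eta|w|_{4/3}+C_\eta\int w$ for every $\eta>0$. So the two inequalities of Lemma \ref{L1}, followed by H\"older's inequality, give
\[
|w|_{4/3}\le C\int w^{7/3}\le C\Big(\int w^2\Big)^{3/4}\Big(\int w^{10/3}\Big)^{1/4}\le C\Big(\int w^2\Big)^{3/4}.
\]
Inserting this in \eqref{fin}, we get $\int w^2\le C\kappa^{2/3}\int w^2$. For small $|\nu|$ this forces $w=0$, a contradiction.
\end{proof}

\end{document}
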